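\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\tww}{\operatorname{tww}}
\newcommand{\otww}{\operatorname{otww}}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\JJ}{\mathcal J}

\title{Tight bounds on twin-width\\ from oriented twin-width and mixed value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Kim, Reinald, and Thomassé proved that twin-width, oriented twin-width, and mixed value are functionally equivalent, with double-exponential upper bounds on twin-width.
We determine the true dependence in both cases.
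The largest twin-width of a graph of oriented twin-width at most $d$ is $\Theta(d\,2^d)$, and our upper and lower bounds differ by a factor of $2+o(1)$.
The largest twin-width of a graph of mixed value at most $t$ is $2^{\Theta(t\log t)}$.
Bonnet and Déprés asked whether the two bounds can be made single-exponential. The answer is thus positive for the first and negative for the second.

We also show that $K_t$-minor free graphs have oriented twin-width $O(t^2\log t)$, and that their largest twin-width is $2^{t+O(\log t)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{partition sequence} of a graph $G$ starts from the partition of $V(G)$ into singletons, and merges two parts at a time until one part is left.
Two parts are \emph{red neighbors} if there is both an edge and a non-edge between them.
The \emph{twin-width} $\tww(G)$, introduced by Bonnet, Kim, Thomassé, and Watrigant~\cite{tww1}, is the least $d$ such that, in some partition sequence, no part ever has more than $d$ red neighbors.
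One can be more lenient, and charge a part $X$ only for the parts containing a vertex that distinguishes two vertices of $X$.
This gives the \emph{oriented twin-width} $\otww(G)$ of Bonnet, Kim, Reinald, and Thomassé~\cite{tww6}, who proved that
\[
\otww(G)\leq\tww(G)\leq 2^{2^{O(\otww(G))}}.
\]
Their proof shows that the \emph{mixed value} of $G$, a parameter of its adjacency matrices, is $O(\otww(G))$.
It then applies the grid theorem of~\cite{tww1}, by which mixed value $t$ implies twin-width $2^{2^{O(t)}}$.

The authors of~\cite{tww6} asked for a better upper bound, and for a lower bound.
Bonnet and Déprés~\cite{BD} built, for every $\varepsilon>0$ and all large $d$, graphs of oriented twin-width at most $d$ and twin-width above $2^{(1-\varepsilon)(d-1)}$.
They asked whether twin-width is at most single-exponential in oriented twin-width, and in mixed value.
To our knowledge, neither double-exponential bound has been improved; both are quoted in recent work~\cite{GR,KLO}.
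Our first result settles the case of oriented twin-width up to a constant factor.

\begin{theorem}\label{thm:oriented}
Let $d\geq2$. Every graph of oriented twin-width at most $d$ has twin-width at most $(d+4)2^{d-1}$, and some such graph has twin-width at least $(d-1)2^{d-2}$.
\end{theorem}

The upper bound does not use the Marcus--Tardos theorem.
We refine the given sequence directly, borrowing the idea of the second step in the proof of the grid theorem~\cite{tww1}.
This takes polynomial time, whereas the conversion of Ganian and Rocton~\cite{GR} takes fixed-parameter time and outputs a sequence of triple-exponential width.
As in~\cite{BD}, our lower bound comes from a tree with a few apices.
A different analysis lets us gain the factor~$d$.

For mixed value, a single-exponential bound turns out to be false.

\begin{theorem}\label{thm:mixed}
The largest twin-width of a graph of mixed value at most $t$ is $2^{\Theta(t\log t)}$.
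The lower bound already holds for graphs with a $t$-grid free adjacency matrix.
\end{theorem}

Both directions come down to counting the distinct rows of a matrix with $2^{O(t)}$ columns.
The lower bound composes $\Theta(\log t)$ levels of a variant of Fox's random dyadic construction~\cite{Fox}.
The difficulty is to keep the grid minors of the different levels from adding up.

The bound $2^{O(t)}$ for graphs with a $t$-grid free adjacency matrix is stated without proof in~\cite[Theorem~2]{BD}, as a consequence of~\cite{tww1}.
Theorem~\ref{thm:mixed} shows that it does not hold in general.
The usual greedy merging of consecutive parts does give \emph{oriented} twin-width $2^{O(t)}$, but it does not control the red degree of the vertices that are still unmerged.
The main theorem of~\cite{BD} is not affected.

The main application of oriented twin-width in~\cite{tww6} is to $K_t$-minor free graphs.
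These are shown there to have oriented twin-width $2^{\tilde O(t)}$, hence at most triple-exponential twin-width.
We make the first bound polynomial, and find the right base of the exponential in the second.

\begin{theorem}\label{thm:minor}
Let $t\geq4$. Every $K_t$-minor free graph has oriented twin-width $O(t^2\log t)$ and twin-width at most $2^t\,t^{O(1)}$.
Some $K_t$-minor free graph has twin-width at least $2^{t-3}-1$.
\end{theorem}

Here the upper bounds are the new part, since a lower bound of this kind follows from~\cite{BD}.
For the much smaller class of graphs of tree-width at most $t$, Jacob and Pilipczuk~\cite{JP} proved that the twin-width is $O(2^t)$.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions and the matrix facts that we need.
Theorems~\ref{thm:oriented}, \ref{thm:mixed}, and~\ref{thm:minor} are proved in Sections~\ref{sec:oriented}, \ref{sec:mixed}, and~\ref{sec:minor}, respectively.

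\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, logarithms are in base 2, and $[n]=\{1,\ldots,n\}$.
We use two standard facts on path-width: it is unbounded on complete binary trees, and it is at least $n$ on the $n\times n$ grid for $n\geq2$.

\subsection{Partition sequences}

A vertex $y\notin X$ \emph{splits} a vertex set $X$ if it has a neighbor and a non-neighbor in $X$.
For disjoint sets $X,Y$, we write $X\to Y$ if some vertex of $Y$ splits $X$.
This relation is preserved when $X$ and $Y$ are enlarged to disjoint supersets.
Two distinct parts $X,Y$ of a partition are red neighbors exactly when $X\to Y$ or $Y\to X$.
We call $Y$ an \emph{out-neighbor} of $X$ if $X\to Y$, and a \emph{mate} of $X$ if both $X\to Y$ and $Y\to X$.

We write a partition sequence as $\PP_n,\ldots,\PP_1$, where $\PP_i$ has $i$ parts.
Its \emph{width} is the largest number of red neighbors of a part in any $\PP_i$, and its \emph{oriented width} is the largest number of out-neighbors.
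Minimizing over all sequences gives $\tww(G)$ and $\otww(G)$.
Merging two parts never increases the number of out-neighbors of a third part.
So, to bound the oriented width, it suffices to examine each part when it is created.

\subsection{Mixed minors and grid minors}

All matrices have entries in $\{0,1\}$, and ordered rows and columns.
We write $M[R,J]$ for the submatrix, or \emph{zone}, with row set $R$ and column set $J$.
A matrix is \emph{mixed} if it has two distinct rows and two distinct columns.
A matrix is mixed if and only if it contains a \emph{corner}, that is, a mixed submatrix on two consecutive rows and two consecutive columns~\cite{tww1}.
If $M$ is an adjacency matrix, two parts $X,Y$ are mates exactly when $M[X,Y]$ is mixed.

A \emph{$t$-mixed minor} (resp.\ \emph{$t$-grid minor}) consists of $t$ disjoint row intervals and $t$ disjoint column intervals whose $t^2$ zones are all mixed (resp.\ all non-zero).
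Requiring the intervals to cover all rows and columns gives an equivalent definition.
A matrix with no such minor is \emph{$t$-mixed free} (resp.\ \emph{$t$-grid free}).
Both properties pass to submatrices, and $t$-grid free matrices are $t$-mixed free.
The \emph{mixed value} of a graph is the least $t$ such that some vertex ordering gives a $t$-mixed free adjacency matrix.

We use the Marcus--Tardos theorem~\cite{MT} with the constant obtained by Fox.

\begin{theorem}[\cite{Fox}]\label{thm:MT}
A $k$-grid free $n\times n$ matrix has at most $3k2^{8k}n$ entries $1$.
\end{theorem}

\section{Oriented twin-width}\label{sec:oriented}

\subsection{Refining a partition sequence}

Let $X$ be a part of a partition $\PP$, and let $U_\PP(X)$ be the union of the parts $Y\neq X$ with $Y\not\to X$.
The \emph{pieces} of $X$ are the classes of vertices of $X$ with the same neighborhood in $U_\PP(X)$.
Let $\PP^*$ be the partition of $V(G)$ into the pieces of all the parts.

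\begin{lemma}\label{lem:pieces}
If two pieces are red neighbors in $\PP^*$, then they lie in one part of $\PP$ or in two mates.
If $\PP'$ coarsens $\PP$, then $\PP'^*$ coarsens $\PP^*$.
\end{lemma}

\begin{proof}
Let $X,Y$ be distinct parts that are not mates, say $Y\not\to X$.
The vertices of a piece of $X$ have the same neighborhood in $Y$, and this neighborhood is $\emptyset$ or $Y$.
This gives the first statement.
For the second, if $X\in\PP$ is contained in $X'\in\PP'$, then $U_{\PP'}(X')\subseteq U_\PP(X)$.
\end{proof}

Given a partition sequence $\PP_n,\ldots,\PP_1$, we have $\PP_n^*=\PP_n$ and $\PP_1^*=\PP_1$.
We complete $\PP^*_n,\ldots,\PP^*_1$ to a partition sequence, the \emph{refined sequence}, as follows.
Let $\PP'$ follow $\PP$ in the given sequence, with new part $Z=X\cup X'$.
To go from $\PP^*$ to $\PP'^*$, we process the parts of $\PP'$ one after the other, ending with $Z$.
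Processing a part means performing, in any order, the required merges inside it.
All this can be computed in polynomial time.

We call the parts of the intermediate partitions \emph{classes}.
These partitions coarsen $\PP^*$ and refine $\PP'^*$.
By Lemma~\ref{lem:pieces}, the red neighbors of a class inside $W\in\PP'$ lie in $W$ or in its mates in $\PP'$.

\begin{lemma}\label{lem:refine}
Suppose that in some partition sequence of $G$, every part has at most $d$ mates and at most $p$ pieces. Then $\tww(G)\leq(d+2)p$.
\end{lemma}

\begin{proof}
In the above transition, $Z$ contains at most $2p$ classes, and every other part of $\PP'$ contains at most $p$.
The red neighbors of a class lie in at most $d+1$ parts of $\PP'$.
\end{proof}

This lemma is enough for a bound of $(d+2)2^d$ in Theorem~\ref{thm:oriented}. A closer look saves a factor of about two.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:oriented}]
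Take a sequence of oriented width at most $d$.
A part $X$ with $m$ mates has at most $2^{d-m}$ pieces.
Indeed, the vertices of $X$ can disagree on a part $Y\subseteq U_\PP(X)$ only if $Y$ is one of the at most $d-m$ out-neighbors that are not mates, and each vertex of $X$ is adjacent to all or none of $Y$.
In particular, a part with a mate has at most $2^{d-1}$ pieces.

Consider a class $A\subseteq W\in\PP'$ during the transition from $\PP^*$ to $\PP'^*$.
Note that $Z$ contains at most $2^{d+1}$ classes.

Suppose first that $W\neq Z$, and let $m\leq d$ be the number of mates of $W$ in $\PP'$ other than $Z$.
They are also mates of $W$ in $\PP$.
So the number of red neighbors of $A$ is at most
\[
m2^{d-1}+(2^{d-m}-1)+2^{d+1}.
\]
This is non-decreasing in the integer $m\geq0$, and equals $(d+4)2^{d-1}$ at $m=d$.

Suppose now that $W=Z$, and let $Y\neq Z$ be a part containing a red neighbor of $A$.
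Then $Y$ is one of the at most $d$ mates of $Z$.
If $Y$ has been processed, it contains at most $2^{d-1}$ classes.
If the processing of $Y$ has not started, then neither has that of $Z$.
In that case $Y$ is a mate of $X$ or $X'$ in $\PP$ by Lemma~\ref{lem:pieces}, and again contains at most $2^{d-1}$ classes.
Hence, unless such a part $Y$ is being processed, $A$ has at most $d2^{d-1}+2^{d+1}$ red neighbors.

If such a part $Y$ is being processed, it contains at most $2^d$ classes, and $A$ is still a piece of, say, $X$.
Then $A$ has fewer than $2^d$ red neighbors inside $Z$: either $X,X'$ are mates and have at most $2^{d-1}$ pieces each, or these red neighbors all lie in $X$.
The total is at most $(d-1)2^{d-1}+2^d+2^d=(d+3)2^{d-1}$.
\end{proof}

\subsection{Trees with apices}

All our lower bounds on twin-width rest on the next lemma.
Given an induced subgraph $F$ of $G$, call a part \emph{crowded} if it contains at least two vertices of $F$.

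\begin{lemma}\label{lem:crowded}
Let $F$ be an induced subgraph of $G$ of maximum degree at most $4$.
Suppose that $G$ has a partition sequence of width at most $r$ in which each partition has at most $K$ crowded parts.
Then $F$ has path-width at most $(r+4)K+1$.
\end{lemma}

\begin{proof}
We may assume that $F$ has at least two vertices.
Let $S_i$ be the set of vertices of $F$ in crowded parts of $\PP_i$.
Then $\emptyset=S_n\subseteq\cdots\subseteq S_1=V(F)$ and $|S_i\setminus S_{i+1}|\leq2$.
Let $B_i$ be the set of vertices of $V(F)\setminus S_i$ with a neighbor in $S_i$.
These vertices lie in distinct parts, none of them crowded.

A crowded part $X$ is adjacent to at most $r+4$ vertices of $B_i$: at most $r$ lie in red neighbors of $X$, and at most $4$ are adjacent to all of $X$.
Thus $|B_i|\leq(r+4)K$.
The sets $B_i\cup(S_i\setminus S_{i+1})$, for $i=n-1,\ldots,1$, form a path-decomposition of $F$ of the required width.
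\end{proof}

Let $F$ be a complete binary tree, and $\TT$ a non-empty family of non-empty subsets of a set $A$.
The graph $G(F,\TT)$ consists of $F$, the independent set $A$, and, for each $v\in V(F)$ and $\tau\in\TT$, a vertex $y_{v,\tau}$ with neighborhood $\{v\}\cup\tau$.
There are no other edges.

\begin{lemma}\label{lem:apices}
If $F$ is deep enough, then $\tww(G(F,\TT))\geq|\TT|$.
\end{lemma}

\begin{proof}
Suppose there is a sequence of width at most $r=|\TT|-1$, and fix one of its partitions.
Call a part \emph{impure} if it contains two vertices outside $A$ with different neighborhoods in $A$.
An impure part meets $A$ or is a red neighbor of a part that does.
So there are at most $|A|(r+1)$ impure parts.

Let $X$ be a crowded part that is not impure, and let $v\in X\cap V(F)$.
The $r+1$ vertices $y_{v,\tau}$ lie outside $X$ and split $X$.
Two of them therefore lie in the same red neighbor of $X$, which is impure.
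Hence there are at most $|A|(r+1)^2$ crowded parts.
By Lemma~\ref{lem:crowded}, the path-width of $F$ is bounded in terms of $|A|$ and $|\TT|$, which fails when $F$ is deep enough.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:oriented}]
Let $A$ be the disjoint union of sets $A_1,\ldots,A_{d-1}$, each of size $d-1$, and fix $e_j\in A_j$.
Let $\TT_j$ consist of the subsets of $A_j$ containing $e_j$, and let $\TT=\bigcup_j\TT_j$.
Then $|\TT|=(d-1)2^{d-2}$.
By Lemma~\ref{lem:apices}, it suffices to show that $\otww(G(F,\TT))\leq d$.

For $X\subseteq V(F)$, let $Y_j(X)=\{y_{v,\tau}:v\in X,\ \tau\in\TT_j\}$.
First merge each set $Y_j(\{v\})$ into one part.
The parts so created are split only by vertices of $A_j\setminus\{e_j\}$, a set of size $d-2$.

Next contract $F$ from the leaves up.
At each internal node, merge the two subtrees below it, and then merge the result with the node.
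Just before each such merge of two parts $X,X'$, merge $Y_j(X)$ with $Y_j(X')$ for every $j$.
The out-neighbors of $Y_j(X\cup X')$ are among $X$, $X'$, and the $d-2$ singletons of $A_j\setminus\{e_j\}$.
At most one vertex of $F$ outside $X\cup X'$ has a neighbor in it.
So the out-neighbors of $X\cup X'$ are among the part of that vertex and the $d-1$ parts $Y_j(X\cup X')$.

Finally, merge each $A_j$ into one part, merge it with $Y_j(V(F))$, merge the resulting $d-1$ parts together, and add $V(F)$.
Each part created in this last stage has at most one out-neighbor.
\end{proof}

We do not know the right leading constant in Theorem~\ref{thm:oriented}, between $1/4$ and $1/2$.

\section{Mixed value}\label{sec:mixed}

\subsection{An improved grid theorem}

Binary words of equal length are always ordered lexicographically.
We first show that a tall matrix without a large grid has a sparse row.

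\begin{lemma}\label{lem:sparse-row}
Let $K$ have $2^a$ rows and $m$ columns, where $a\geq3(k+\log m)$.
Suppose that there are no $k$ disjoint row intervals and $k$ columns such that each of these columns has a $1$ in each of these intervals.
Then some row of $K$ has at most $\sqrt{km}$ entries~$1$.
\end{lemma}

\begin{proof}
Identify the rows with $\{0,1\}^a$.
For a row $x$ and $j\in[a]$, let $I_j(x)$ be the set of rows whose first difference with $x$ is at position $j$.
The sets $I_1(x),\ldots,I_a(x)$ are disjoint intervals.
Choose a row $x$ and a subset $J\subseteq[a]$ uniformly and independently.
Say that a set $A$ of rows \emph{succeeds} if $x\in A$ and $A$ meets $I_j(x)$ for every $j\in J$.

We show by induction on $a$ that a set $A$ of density $p$ succeeds with probability at least $p^2$.
This is clear for $a=0$.
Let $p_0,p_1$ be the densities of $A$ in the two halves of $\{0,1\}^a$, so that $p=(p_0+p_1)/2$.
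If both are positive, then $A$ always meets $I_1(x)$, and the probability is at least $(p_0^2+p_1^2)/2\geq p^2$.
If, say, $p_1=0$, we ask that $x$ start with $0$ and that $1\notin J$.
This gives probability at least $p_0^2/4=p^2$.

Apply this to the support of each column $c$, whose density we denote by $p_c$.
When $|J|\geq k$, at most $k-1$ supports succeed.
Moreover
\[
\Pr(|J|<k)\leq 2^k\,\mathbb E\bigl[2^{-|J|}\bigr]=2^k(3/4)^a\leq 1/m.
\]
Thus $\sum_c p_c^2\leq k$.
The average number of entries $1$ in a row is $\sum_c p_c$, which is at most $\sqrt{km}$ by the Cauchy--Schwarz inequality.
\end{proof}

Let $\rho_t(m)$ be the largest number of distinct rows in a $t$-mixed free matrix with at most $m$ columns.

\begin{lemma}\label{lem:rows}
For $m\geq4$, we have $\log\rho_t(m)=O(t\log\log m+\log m)$.
\end{lemma}

\begin{proof}
Set $k=2t$, $m_i=k2^{2^i}$, and $N_i=\rho_t(m_i+1)$.
Note that $\sqrt{km_{i+1}}=m_i$.
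We claim that $N_{i+1}<2^a(N_i+1)$, where $a=\lceil3(k+\log m_{i+1})\rceil$.

Otherwise, there is a $t$-mixed free matrix $M$ with at most $m_{i+1}+1$ columns whose rows are pairwise distinct and can be cut into $2^a$ intervals of more than $N_i$ rows each.
Define a matrix $K$ with a row for each such interval $R$, and a column for each pair $\{j,j+1\}$ of consecutive columns of $M$.
The corresponding entry is $1$ if $M[R,\{j,j+1\}]$ is mixed.
Among any $2t$ such pairs, $t$ are pairwise disjoint, so $K$ satisfies the hypothesis of Lemma~\ref{lem:sparse-row}.
Hence some $R$ is mixed on at most $m_i$ pairs.

Cut the columns in the middle of each of these pairs.
This divides the rows $R$ of $M$ into at most $m_i+1$ zones without a corner.
In each zone, all rows are equal or all columns are equal.
So the rows of $R$ remain pairwise distinct if we keep only one column per zone.
This contradicts $|R|>N_i$, and proves the claim.

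Since $N_0\leq2^{2k+1}$, we obtain $\log N_i=O(t(i+1)+2^i)$.
Take $i=\lceil\log\log m\rceil$.
\end{proof}

We now use the greedy merging of Guillemot and Marx~\cite{GM}, as in~\cite{tww1}.
It is convenient to run it on the matrix of corners; see also~\cite{PSZ} for the use of the Marcus--Tardos theorem on corners.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:mixed}]
Let $V(G)=[n]$, with $t$-mixed free adjacency matrix $M$.
Let $K$ be the $n\times n$ matrix with a $1$ at $(i,j)$ if $i,j<n$ and $M[\{i,i+1\},\{j,j+1\}]$ is mixed.
Then $K$ is $2t$-grid free, as grouping the intervals of a $2t$-grid minor of $K$ in consecutive pairs would give a $t$-mixed minor of $M$.
Set $c=6t2^{16t}$.

Consider a partition of $[n]$ into $q\geq2$ intervals, applied to both the rows and the columns of~$K$.
The $q\times q$ matrix recording the non-zero zones is $2t$-grid free.
By Theorem~\ref{thm:MT}, there are at most $cq$ such zones.
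Among $\lfloor q/2\rfloor\geq q/3$ disjoint pairs of consecutive intervals, one has at most $3c$ non-zero zones in its rows.
Merge that pair.
Starting from singletons, we obtain a partition sequence with the following property: for every partition $\PP$ and every non-singleton part $I\in\PP$, the set
\[
\JJ=\{J\in\PP:K[I,J]\neq0\}
\]
has size at most $3c$.
Indeed this holds when $I$ is created, and later merges preserve it.

A singleton has no mate and one piece.
Let $I$ be any other part.
If $J$ is a mate of $I$, then $M[I,J]$ contains a corner, so $J\in\JJ$.
Hence $I$ has at most $3c$ mates.

To count the pieces of $I$, divide $[n]\setminus I$ into the parts of $\JJ\setminus\{I\}$ and the at most $3c+2$ maximal intervals that remain.
Let $B$ be one of these sets, and suppose that it meets $U_\PP(I)$.
If $B\in\JJ$, then $B\not\to I$, so the columns of $M[I,B]$ are equal.
Otherwise $M[I,B]$ has no corner, so its rows are equal or its columns are equal.
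In all cases, two vertices of $I$ that agree on one vertex of $B\cap U_\PP(I)$ agree on all of $B$.
The pieces of $I$ are therefore determined by at most $6c+2$ columns.
Lemmas~\ref{lem:refine} and~\ref{lem:rows} give
\[
\tww(G)\leq(3c+2)\,\rho_t(6c+2)=2^{O(t\log t)}.\qedhere
\]
\end{proof}

\subsection{Grid free matrices with many distinct rows}

The goal of this subsection is to show that the term $t\log\log m$ in Lemma~\ref{lem:rows} is needed.

\begin{theorem}\label{thm:matrix}
There is a constant $C$ such that, for every large enough power of two $h$, some $3Ch$-grid free matrix has at most $2^h$ columns and $2^{\Omega(h\log h)}$ distinct rows.
\end{theorem}

The rows will be tuples of $\Theta(\log h)$ words of $\Sigma=\{0,1\}^h$, one word per \emph{level}.
A single level may supply $O(h)$ row intervals to a grid minor.
We arrange that once a level is used, the level $r$ steps before it supplies only $O(h/2^r)$ intervals.

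Set $\eta=2^{-35}$ and $s=Ch$, where $C\geq8$ is an integer large enough for Lemmas~\ref{lem:bit} and~\ref{lem:tags}.
It does not depend on $h$.

A \emph{trie} is a finite non-empty set of binary words that is closed under taking prefixes.
There are at most $4^s$ tries of size $s$, and every larger trie contains one of size $s$.
The \emph{stem} of a set of words is their longest common prefix.
A \emph{packing} is a family of intervals of words of a fixed length, each of size at least two, any two of which share at most one word.
An interval of size at least two with stem $u$ contains the consecutive words $u01\cdots1$ and $u10\cdots0$.
Hence the intervals of a packing have distinct stems, an observation also used in~\cite{Fox}.

\medskip
\noindent\textbf{Random tests.}
A \emph{test} is a random function $f:\Sigma\to\{0,1\}$ obtained as follows.
Mark each word of length at most $h$ with probability $q=\eta/(8h)$, and give each such word a uniform bit, all independently.
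Let $f(x)$ be the bit of the shortest marked prefix of $x$, or the bit of $x$ if no prefix is marked.

Let $U$ be a trie of words of length at most $h$.
We say that $U$ \emph{admits} $z\in\{0,1\}$ under $f$ if every $u\in U$ is a prefix of some $x\in\Sigma$ with $f(x)=z$.
In that case, every marked word of $U$ with no marked proper prefix has bit $z$.

\begin{lemma}\label{lem:bit}
Let $f$ be a test, and $U$ a fixed trie of words of length at most $h$.
\begin{enumerate}
\item[(a)] If $|U|=s$ and $z\in\{0,1\}$, then $U$ admits $z$ with probability at most $\eta$.
\item[(b)] If $U$ consists of the $h+1$ prefixes of $v\in\Sigma$ and of $b\leq h$ other words, then $U$ admits $f(v)$ with probability at most $1-bq/4$.
\item[(c)] For distinct $v,v'\in\Sigma$, we have $\Pr(f(v)=f(v'))\leq2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mu=sq=C\eta/8$.
By Chebyshev's inequality, the probability that fewer than $\mu/2$ words of $U$ are marked is at most $4/\mu$.
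The expected number of marked words of $U$ with a marked proper prefix is at most $\mu hq=\mu\eta/8$.
So this number exceeds $\mu/4$ with probability at most $\eta/2$.
If neither event occurs, then at least $\mu/4$ words, determined by the marks, must have bit $z$.
The probability is thus at most $4/\mu+\eta/2+2^{-\mu/4}$, which is at most $\eta$ for large $C$.

(b) With probability at least $bq(1-q)^{2h}\geq bq/2$, exactly one word $u$ of $U$ is marked and it is not a prefix of $v$.
Then $f(v)$ is the bit of $v$, which differs from the bit of $u$ with probability $1/2$.

(c) Unless a common prefix of $v$ and $v'$ is marked, $f(v)$ and $f(v')$ are the bits of two distinct words.
So the probability is at most $hq+1/2$.
\end{proof}

Let $L\leq h$ be a power of two, and cut each word of $\Sigma$ into $h/L$ consecutive \emph{blocks} of length $L$.
An \emph{$L$-tag} is a random function $g:\Sigma\to\{0,1\}^{L+1}$ obtained from a test $f$ and an independent uniform index $j\in[h/L]$.
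It maps $x$ to the bit $f(x)$ followed by the $j$-th block of $x$.
A list of $L$-tags is \emph{selective} if both of the following hold:
\begin{itemize}
\item any two distinct words of $\Sigma$ get different values under some tag of the list;
\item for every $v\in\Sigma$, a packing of $\Sigma$ contains at most $4h/L$ intervals $R$ such that $g(v)\in g(R)$ for every tag $g$ of the list.
\end{itemize}

\begin{lemma}\label{lem:tags}
A list of $CLs$ independent $L$-tags is selective with probability at least $1-8^{-s}$.
\end{lemma}

\begin{proof}
Let $n=CLs$, and consider three bad events.
\begin{enumerate}
\item[(i)] Two distinct words get the same value under all $n$ tests.
\item[(ii)] For some $v\in\Sigma$, some trie made of the prefixes of $v$ and of $h/L$ other words admits $f(v)$ under each of the $n$ tests $f$.
\item[(iii)] More than $h/L^2$ indices of $[h/L]$ are used by no tag.
\end{enumerate}
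By Lemma~\ref{lem:bit} and union bounds, their probabilities are at most
\[
4^h(2/3)^n,\qquad 2^h4^{2h+1}\Bigl(1-\frac{\eta}{32L}\Bigr)^n,\qquad 2^h\Bigl(1-\frac1L\Bigr)^n.
\]
Each of these is at most $2^{5h+2}e^{-\eta Cs/32}$, so their sum is at most $8^{-s}$ for large $C$.

Suppose that no bad event occurs. The first condition then holds.
For the second, fix $v$ and a packing of intervals $R$ with $g(v)\in g(R)$ for every tag $g$.
We count their stems, which are distinct and have length less than $h$.

The trie of all prefixes of $v$ and of the stems admits $f(v)$ under each test $f$.
As (ii) does not occur, fewer than $h/L$ stems are not prefixes of $v$.

Every other stem is a prefix of $v$ whose length lies in $[(j-1)L,jL)$ for some $j\in[h/L]$.
As (iii) does not occur, the unused indices $j$ account for at most $L\cdot h/L^2=h/L$ stems.

Now let $j$ be used, and let $B_j$ be the interval of words that agree with $v$ on the first $j$ blocks.
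Let $R$ be an interval whose stem is a prefix of $v$ with length in $[(j-1)L,jL)$.
All words of $R$ agree with $v$ on the first $j-1$ blocks, and a tag using $j$ shows that one of them also agrees on the $j$-th.
So $R$ meets $B_j$, and it is not contained in $B_j$.
It therefore contains one of the at most two pairs of consecutive words that straddle an end of $B_j$.
Each pair lies in at most one interval of the packing, so the used indices account for at most $2h/L$ stems.
\end{proof}

\noindent\textbf{The construction.}
Let $k=3s$, and let $P$ be the largest integer with $(40C)^P\lceil\log k\rceil\leq h$.
Then $P=\Theta(\log h)$ and $2^P\leq h$.
We define linearly ordered sets of \emph{positions}
\[
\Pi_{P+1}\subseteq\Pi_P\subseteq\cdots\subseteq\Pi_1,
\]
starting with $|\Pi_{P+1}|=\lceil\log k\rceil$.
The set $\Pi_p$ is obtained from $\Pi_{p+1}$ in two steps.
\begin{enumerate}
\item For every $r\in[P-p]$ and $i\in\Pi_{p+r}$, insert $C2^r(2^r+1)$ new positions before $i$ and after all the earlier positions of $\Pi_{p+1}$. We call them the \emph{$(p,r,i)$-field}.
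\item Insert one more position immediately before each position, old or new. The positions added in this step are the first, third, fifth, \ldots\ positions of $\Pi_p$; we call them its \emph{odd} positions.
\end{enumerate}
We have $|\Pi_p|\leq\sum_{r=1}^{P+1-p}5C4^r|\Pi_{p+r}|$, and $\sum_{r\geq1}5C4^r(40C)^{-r}\leq1$.
By induction, $|\Pi_p|\leq(40C)^{P+1-p}\lceil\log k\rceil$.
In particular, $|\Pi_1|\leq h$.

For each $p\in[P]$ and each binary word $w$ of length less than $h$, take a test $f_{p,w}$.
For each $r\in[P-p]$, also take $C2^r$ many $2^r$-tags, and denote their concatenation by $g_{p,r,w}$.
All these tests and tags are independent.

For $x\in\Sigma$, we define $\varphi_{p,x}:\{0,1\}^{\Pi_{p+1}}\to\{0,1\}^{\Pi_p}$.
The word $\varphi_{p,x}(y)$ agrees with $y$ on $\Pi_{p+1}$, and its other positions are filled from left to right:
\begin{itemize}
\item the $(p,r,i)$-field receives $g_{p,r,w}(x)$, where $w$ is the word read in $y$ on the positions of $\Pi_{p+r}$ before $i$;
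\item an odd position of $\Pi_p$ receives $f_{p,w}(x)$, where $w$ is the word written on all the earlier positions of $\Pi_p$.
\end{itemize}
For $i\in\Pi_{p+1}$, the letters of $\varphi_{p,x}(y)$ before $i$ depend only on $x$ and on the letters of $y$ before $i$.
Hence $\varphi_{p,x}$ is strictly increasing.
Both properties pass to compositions of these maps.

The matrix $M$ has row set $\Sigma^P$ and column set $\{0,1\}^{\Pi_1}$, both ordered lexicographically.
The entries $1$ of row $(x_1,\ldots,x_P)$ are in the columns that form the image of $\varphi_{1,x_1}\circ\cdots\circ\varphi_{P,x_P}$.

\begin{lemma}\label{lem:good}
The tests and tags can be chosen so that the following hold for every $p\in[P]$ and every trie $S$ of $s$ words of length less than $|\Pi_p|$.
\begin{enumerate}
\item[(A)] For every trie $U$ of $s$ words of length at most $h$, there are a word $w$ of even length and a bit $z$ such that $wz\in S$ and $U$ does not admit $z$ under $f_{p,w}$.
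\item[(B)] For every $r\in[p-1]$, the $C2^rs$ tags that make up the functions $g_{p-r,r,w}$, $w\in S$, form a selective list.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p$ and $S$.
Let $S_0$ be the set of words $w$ of even length with $w0\in S$ or $w1\in S$.
Every non-empty word of $S$ extends a word of $S_0$ by one or two letters, so $|S_0|\geq(s-1)/6\geq s/7$.
The tests $f_{p,w}$, $w\in S_0$, are independent.
By Lemma~\ref{lem:bit}(a) and a union bound over $U$, property (A) fails with probability at most $4^s\eta^{s/7}=8^{-s}$.
By Lemma~\ref{lem:tags}, property (B) fails with probability at most $(p-1)8^{-s}$.
Summing over $p$ and $S$ gives at most $P^24^s8^{-s}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Fix tests and tags as in Lemma~\ref{lem:good}, and suppose that $M$ has a $k$-grid minor.
Let $J_1<\cdots<J_{3s}$ be its column intervals.
By grouping its row intervals in pairs, we get a family $\mathcal R$ of $3s/2\geq s+4h$ disjoint row intervals, each of size at least two, and each with a $1$ in every $J_j$.

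The \emph{level} of $R\in\mathcal R$ is the least $\ell$ such that the coordinate $x_\ell$ is not constant on $R$.
The \emph{trace} of $R$ is then $\{x_\ell:x\in R\}$, an interval of $\Sigma$ of size at least two.
Choose $R^*\in\mathcal R$ of maximum level $p$, and let $v_1,\ldots,v_{p-1}$ be its constant first coordinates.
Set
\[
\Phi=\varphi_{1,v_1}\circ\cdots\circ\varphi_{p-1,v_{p-1}},
\]
which is the identity if $p=1$.

Since $R^*$ has a $1$ in each $J_j$, there are $y_1<\cdots<y_{3s}$ in $\{0,1\}^{\Pi_p}$ with $\Phi(y_j)\in J_j$.
The $s$ intervals $[y_{3j-2},y_{3j}]$ form a packing, so their stems are distinct and have length less than $|\Pi_p|$.
Let $S$ be a trie of size $s$ consisting of prefixes of these stems.

\begin{claim}\label{clm:witness}
For every $w\in S$ and $R\in\mathcal R$, there is a row $x\in R$ such that
\begin{enumerate}
\item[(1)] $g_{p-r,r,w}(x_{p-r})=g_{p-r,r,w}(v_{p-r})$ for all $r\in[p-1]$, and
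\item[(2)] if $w=w'z$, with $w'$ of even length and $z$ a bit, then $f_{p,w'}(x_p)=z$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Let $w$ be a common prefix of $y_{3j-2}$ and $y_{3j}$, and let $i$ be the $(|w|+1)$-th position of $\Pi_p$.
The columns $\Phi(y_{3j-2})$ and $\Phi(y_{3j})$ agree on all the positions of $\Pi_1$ before $i$.
Every column of $J_{3j-1}$ lies between them, so it agrees with them on these positions.

Choose $x\in R$ with a $1$ in a column $c\in J_{3j-1}$.
Both $c$ and $\Phi(y_{3j})$ read $w$ on the positions of $\Pi_p$ before $i$.
The $(p-r,r,i)$-field therefore carries $g_{p-r,r,w}(x_{p-r})$ in $c$, and $g_{p-r,r,w}(v_{p-r})$ in $\Phi(y_{3j})$.
This field lies before $i$, which proves (1).
The restriction of $c$ to $\Pi_p$ starts with $w$ and belongs to the image of $\varphi_{p,x_p}$.
The rule for odd positions then gives (2).
\end{proof}

Let $R\in\mathcal R$ have level $\ell$, and let $\ell'<\ell$.
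The coordinate $x_{\ell'}$ is constant on $R$.
By (1), no tag of the selective list (B) for $r=p-\ell'$ distinguishes it from $v_{\ell'}$.
Hence $x_{\ell'}=v_{\ell'}$.
So all the intervals of level $\ell$ have the same first $\ell-1$ coordinates.
As they are disjoint, their traces form a packing of~$\Sigma$.

For $\ell=p-r<p$, statements (1) and (B) show that this packing has at most $4h/2^r$ intervals.
For $\ell=p$, consider the trie of all prefixes of the stems of the traces.
By (2), it admits $z$ under $f_{p,w'}$ whenever $w'z\in S$ and $w'$ has even length.
By (A), it has fewer than $s$ words, so there are fewer than $s$ intervals of level $p$.
Altogether
\[
|\mathcal R|<s+\sum_{r\geq1}\frac{4h}{2^r}=s+4h,
\]
a contradiction.

Thus $M$ is $k$-grid free, and it has at most $2^h$ columns.
Each row has $2^{|\Pi_{P+1}|}\geq k$ entries $1$, so $k$ equal rows would give a $k$-grid minor.
Hence $M$ has at least $2^{hP}/k=2^{\Omega(h\log h)}$ distinct rows.
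\end{proof}

\subsection{From distinct rows to large twin-width}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mixed}]
Let $t$ be large, let $h$ be the largest power of two with $6Ch\leq t$, and let $k=3Ch$.
By Theorem~\ref{thm:matrix}, there is a $k$-grid free matrix $M$ with a set $A$ of at most $2^h$ columns, and with exactly $n^2$ rows, all distinct, where $n=2^{\Omega(h\log h)}$.

Let $F$ be the $n\times n$ grid graph with its vertices numbered line by line, and let $M_F$ be its adjacency matrix.
The entries $1$ of $M_F$ lie on four diagonals.
Given $k$ disjoint row intervals and $k$ disjoint column intervals, a diagonal meets at most $2k-1$ of their zones.
Since $k^2>4(2k-1)$, the matrix $M_F$ is $k$-grid free.

Let $G$ be the graph on $V(F)\cup A$ with adjacency matrix
\[
\begin{pmatrix}M_F&M\\ M^{\mathsf T}&0\end{pmatrix}.
\]
Among $2k$ disjoint intervals of vertices, $k$ lie in $V(F)$ or $k$ lie in $A$.
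As the four blocks are $k$-grid free, the whole matrix is $2k$-grid free, and hence $t$-grid free.

Consider a partition sequence of $G$ of width $r$.
Any two vertices of $F$ have different neighborhoods in $A$.
So a crowded part meets $A$ or is a red neighbor of a part that does.
Each partition thus has at most $2^h(r+1)$ crowded parts.
Lemma~\ref{lem:crowded} gives $n\leq2^h(r+1)(r+4)+1$, and so $r=2^{\Omega(t\log t)}$.
\end{proof}

\section{Excluding a minor}\label{sec:minor}

Fix $t\geq4$.
By the theorem of Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason}, there is a positive integer $\delta=O(t\sqrt{\log t})$ such that every $K_t$-minor free graph has average degree at most $\delta$.
Set $D=2\delta^2+1$.
Two parts are \emph{adjacent} if some edge of $G$ joins them.

The argument of~\cite{tww6} uses a lemma of Norine, Seymour, Thomas, and Wollan~\cite{NSTW}, which finds two vertices of bounded degree that are adjacent or twins.
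Insisting on twins is what makes the degree bound exponential.
We contract a whole star instead.

\begin{lemma}\label{lem:star}
Every connected $K_t$-minor free graph has a partition sequence such that, in each partition, every non-singleton part is adjacent to at most $D$ other parts, and at most one part induces a disconnected subgraph.
\end{lemma}

\begin{proof}
Suppose that we have reached a partition into at least two connected parts.
Contracting the parts gives a connected $K_t$-minor free graph $H$.
We show how to reach a coarser partition into connected parts.
It suffices to check the bound $D$ for each part when it is created.

Call a vertex of $H$ \emph{low} if its degree is at most $2\delta$.
If two low vertices are adjacent, merge them.
The new part is connected, and adjacent to at most $4\delta-2\leq D$ others.

Otherwise the low vertices form an independent set, and the set $B$ of the other vertices is non-empty.
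Let $H_1=H[B]$, and let $H_2$ be the graph on $B$ in which two vertices are adjacent if they have a common low neighbor.
Contract each low vertex into a uniformly random neighbor.
Each edge of $H_2$ appears in the resulting minor with probability at least $1/\delta$.
Hence $H_2$ has average degree at most $\delta^2$.
As $H_1$ has average degree at most $\delta$, some $w\in B$ satisfies
\[
\deg_{H_1}(w)+\deg_{H_2}(w)/\delta\leq2\delta.
\]
Since $w$ is not low, its set $L$ of low neighbors is non-empty.
Merge the vertices of $L$ one by one into a single part, and then add $w$.
The neighbors of each part so created lie in $\{w\}\cup N_{H_1}(w)\cup N_{H_2}(w)$, a set of size at most $2\delta^2+1=D$.
Only the growing part can be disconnected, and $L\cup\{w\}$ is connected.
\end{proof}

Combined with Theorem~\ref{thm:oriented}, this gives twin-width $2^{O(t^2\log t)}$.
To do better, we refine each part according to only $t-2$ of its neighbors, namely those that will be merged last.

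\begin{proof}[Proof of Theorem~\ref{thm:minor}]
For the lower bound, let $|A|=t-3$, and let $\TT$ consist of all the non-empty subsets of $A$.
The graph $G(F,\TT)$ becomes a tree when $A$ is deleted, so it is $K_t$-minor free.
Lemma~\ref{lem:apices} gives twin-width at least $2^{t-3}-1$.

For the upper bounds, we may assume that $G$ is connected, since components can be contracted one after the other.
Take the sequence $\PP_n,\ldots,\PP_1$ of Lemma~\ref{lem:star}.
Singletons have no out-neighbors, so $\otww(G)\leq D=O(t^2\log t)$.

Call a vertex \emph{free} in a partition if it forms a singleton part.
Order the vertices by the time at which they cease to be free, breaking ties arbitrarily.
In every partition of the sequence, any vertex larger than a free vertex is then free.

For a non-singleton part $X$ of a partition $\PP$ of the sequence, let $S_\PP(X)$ consist of the $t-2$ largest free vertices adjacent to $X$, or of all of them if there are fewer.
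Let $\PP^\circ$ be obtained by dividing each such $X$ according to neighborhoods in $S_\PP(X)$.
Each part is divided into at most $2^{t-2}$ classes.
Say that $X$ \emph{neglects} a free vertex $u$ if $u$ is adjacent to $X$ and $u\notin S_\PP(X)$.

\begin{claim}\label{clm:neglect}
In every partition $\PP$ of the sequence, each free vertex $u$ is neglected by at most $\lambda=\delta(D+1)^2$ parts.
\end{claim}

\begin{proof}[Proof of the claim]
If $X$ neglects $u$, then $S_\PP(X)$ consists of $t-2$ vertices larger than $u$.
Let $B$ be the union of $\{u\}$ and of all these sets $S_\PP(X)$.

Consider the first partition $\mathcal Q$ in which $u$ is not free, and let $Z$ be the part of $u$ in it.
Every $X$ neglecting $u$ is contained in $Z$ or in a non-singleton part of $\mathcal Q$ adjacent to $Z$.
There are at most $D+1$ such parts, and each is adjacent to at most $D$ free vertices of $\mathcal Q$.
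All the vertices of $B$ are free in $\mathcal Q$, except $u$ and possibly one vertex merged with $u$.
Hence $|B|\leq D(D+1)+2\leq(D+1)^2$.

Now go through the connected parts of $\PP$ that neglect $u$, while maintaining a minor of $G$ with vertex set $B$, initially $G[B]$.
The current part $X$ has at least $t-1$ neighbors in $B$.
They are not pairwise adjacent in the current minor, as together with $X$ they would give a $K_t$ minor.
So contracting $X$ into one of them adds a new edge.
This can happen at most $\delta|B|/2$ times.
At most one part is disconnected, and $\delta|B|/2+1\leq\lambda$.
\end{proof}

Let $\PP'$ follow $\PP$ in the sequence.
We check that $\PP'^\circ$ coarsens $\PP^\circ$.
Let $X\in\PP$ be a non-singleton part contained in $X'\in\PP'$, and let $u\in S_{\PP'}(X')$ be adjacent to $X$.
Every neighbor of $X$ larger than $u$ is free in $\PP'$ and adjacent to $X'$, so there are fewer than $t-2$ of them.
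Thus $u\in S_\PP(X)$.
It follows that two vertices of $X$ that agree on $S_\PP(X)$ also agree on $S_{\PP'}(X')$, as required.

Since $\PP_n^\circ=\PP_n$ and $\PP_1^\circ=\PP_1$, we can complete $\PP_n^\circ,\ldots,\PP_1^\circ$ to a partition sequence, in an arbitrary way.
In a partition between $\PP^\circ$ and $\PP'^\circ$, each part of $\PP'$ contains at most $2^{t-1}$ classes.
A class inside a non-singleton part $W\in\PP'$ has its red neighbors in $W$ and in the at most $D$ parts adjacent to $W$.
A free vertex of $\PP'$ has its red neighbors in the at most $\lambda$ parts of $\PP'$ that neglect it.
Therefore
\[
\tww(G)\leq\lambda2^{t-1}=O\bigl(t^5(\log t)^{5/2}\,2^t\bigr).\qedhere
\]
\end{proof}

We have not optimized the polynomial factor.
We leave open whether it can be removed, that is, whether $K_t$-minor free graphs have twin-width $O(2^t)$.

\end{document}
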